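\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{{\mathbb C}}
\newcommand{\nz}{{\mathbb Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sgn}{\operatorname{sgn}}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lemma}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Semi-infinite construction of the $W_k$ minimal models]
{Differential equations of vertex operators and semi-infinite
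construction of the $W_k$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all minimal models of the $W$-algebra of $\mathfrak{sl}(k)$, we
construct a basis of each irreducible module, tensored with one free
boson, from semi-infinite monomials in the modes of a single vertex
operator. We also show that the correlation functions of this operator
have a basis of Calogero--Sutherland eigenfunctions. For the parafermions
of the $(k+1,k+r)$ models, this identifies the correlation functions with
the ideal of Jack polynomials of Feigin, Jimbo, Miwa and Mukhin, as they
predicted.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction.}

On an integrable highest weight module of $\hat{\mathfrak{sl}}(2)$ of level
$k$, the current $e(z)$ satisfies $e(z)^{k+1}=0$, and $e(z)^k$ is a vertex
operator \cite{LP}. The current is the product of a $\nz_k$ parafermion and
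the exponential of a free boson \cite{ZF}. Feigin and Stoyanovsky \cite{FS}
rebuilt the module from this one current. They described its correlation
functions as a space of symmetric polynomials, and obtained a basis of
semi-infinite monomials in its modes. Ding and Feigin \cite{DF} quantized
the vertex operator and the parafermions. Their aims were to extend the
construction of \cite{FS} and to quantize the conformal field theory of
parafermions.

That conformal field theory is the member $(k+1,k+2)$ of the family of
minimal models $W_k(p,p')$. One would like to know whether the construction
of \cite{FS} exists for the whole family. The quantum side suggests that it
does. The Drinfeld comultiplication yields modules over the Ding--Iohara
algebra which have combinatorial bases and the characters of these models
\cite{FFJMM}. On the conformal side less was known. Feigin, Jimbo, Miwa and
Mukhin \cite{FJMM1} introduced an ideal $I^{(k,r)}_n$ spanned by Jack
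polynomials, and predicted that it is the space of correlation functions of
an abelian current in the model $W_k(k+1,k+r)$. This was known for $r=2$
\cite{FS} and for $k=2$ \cite{FJM}. The prediction also underlies the Jack
states of the quantum Hall effect \cite{BH}.

In this paper we give the construction for all $k$, $p$, $p'$ and all
irreducible modules. Let $\Phi(z)=\sum\Phi[\zeta]z^\zeta$ be the primary
field of the vector representation, dressed with a free boson. It maps
between modules $M_\lambda$ and adds one cell to the diagram $\lambda$,
which is drawn on a cylinder. Put $g=p'/p$, and remove cells
$\square_0,\square_{-1},\dots$ from $\lambda$ in any fixed allowed order.
We prove that the monomials
$$\Phi[\xi(\square_0)]\,\Phi[\xi(\square_{-1})]\,
\Phi[\xi(\square_{-2})]\cdots,$$
in which $\xi$ agrees with the ground state far away and
$$\xi(a,c+1)-\xi(a,c)\ge g,\qquad \xi(a+1,c)-\xi(a,c)\ge 1-g,$$
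form a basis of $M_\lambda$ (Corollary \ref{semi}). We also find the finite
version of this basis, and all correlation functions with a highest weight
vector as initial state (Theorems \ref{eigen} and \ref{mono}). In the last
section we take $p=k+1$ and prove the prediction of \cite{FJMM1}, together
with a presentation of the principal subspace.

The main tool is a differential equation for the correlation functions,
written with the Lax matrix of the Calogero--Sutherland system. It makes
them a module over a spherical Cherednik algebra, in which the
eigenfunctions can be produced one at a time. All the results concern the
undeformed theory.

\section{Differential equation and vertex operator}

Fix $k\ge2$ and coprime integers $p>k$, $p'\ge k$. Since $W_k(p,p')$ is
symmetric in $p$ and $p'$, this covers all minimal models. Set
$$\kappa=p/p',\qquad g=p'/p,\qquad \alpha=\kappa-1,\qquad
\rho_a=\tfrac{k+1}2-a .$$
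Let $\epsilon_1,\dots,\epsilon_k$ be the standard orthonormal basis of
$\nc^k$, and let $Q$ be the root lattice of $\mathfrak{sl}(k)$.

\begin{defn}
Let $b^a(z)=\sum b^a_mz^{-m-1}$, $1\le a\le k$, be free bosons with
$[b^a_m,b^c_l]=\kappa m\delta_{ac}\delta_{m+l,0}$. The vertex algebra $\cW$
is generated by the fields $U_j(z)=\sum U_{j,m}z^{-m-j}$, $1\le j\le k$,
defined by
$$(\alpha\partial+b^1)\cdots(\alpha\partial+b^k)
=\sum_{j=0}^kU_j\,(\alpha\partial)^{k-j}.$$
\end{defn}

The algebra $\cW$ is the tensor product of the Heisenberg algebra of $U_1$
and the universal principal $W$-algebra of $\mathfrak{sl}(k)$ at level
$\kappa-k$ \cite{FL}, \cite{AM}. Its conformal vector is
$\frac g2\sum b^ab^a+g\alpha\sum\rho_a\partial b^a$.

For $\eta\in\nc^k$, let $|\eta\rangle$ be the Fock vacuum with
$b^a_0=\eta_a$. Its conformal weight is
$\frac g2(|\eta-\alpha\rho|^2-|\alpha\rho|^2)$. Let
$M(\eta)=\oplus_{d\ge0}M(\eta)[d]$ be the irreducible quotient of
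$\cW|\eta\rangle$, graded by the degree above the highest weight vector
$v$. Modes act from the right on the restricted dual $M(\eta)^*$. As for any
irreducible highest weight module, $M(\eta)$ is generated from $v$ by the
$U_{j,-m}$, and $M(\eta)^*$ is generated from $v^*$ by the $U_{j,m}$, where
$m>0$.

\begin{defn}
Let $P_N$ be the set of $\lambda\in\nz^k$ with
$\lambda_1\ge\dots\ge\lambda_k\ge\lambda_1-(N-k)$. We extend
$\lambda\in P_N$ to all indices by $\lambda_{a+k}=\lambda_a-(N-k)$.
Fix $\nu\in P_{p'}$. For $\lambda\in P_p$, set
$M_\lambda=M(\lambda-\kappa\nu)$, with highest weight vector $v_\lambda$.
Set $X=M(\epsilon_1)$, with highest weight vector $x$.
\end{defn}

We will use the following known facts. Write $(t)_N=\prod_{i=1}^N(1-t^i)$.

\begin{thm}\label{known}
\begin{enumerate}
\item Each $M_\lambda$ is the tensor product of a Fock space and an
irreducible module of the minimal model $W_k(p,p')$. Every irreducible
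module of the model occurs for some $\lambda$ and $\nu$.
\item With $E(\zeta)=\frac g2|\zeta-\kappa(\nu+\rho)|^2$, we have
$$\sum_d\dim M_\lambda[d]\,t^d=\frac1{(t)_\infty^k}
\sum_{w\in S_k,\ \gamma\in Q}\sgn(w)\,
t^{E(w(\lambda+\rho)+p\gamma)-E(\lambda+\rho)}.$$
\item If $\lambda,\lambda+\epsilon_a\in P_p$, there is a nonzero
intertwining operator $\cY$ from $X\otimes M_\lambda$ to
$M_{\lambda+\epsilon_a}$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite{FKW}, \cite{A1}, \cite{A2}. Part (3) is the fusion
rule of \cite{FKW}, tensored with a free boson. It holds for all $p,p'$ for
the following reason. The entry of the $S$-matrix \cite{FKW}, \cite{AE}
between $(\lambda,\nu)$ and $(\lambda',\nu')$ depends on $\lambda$ through
the factor
$$e^{2\pi i(\bar\lambda+\rho,\bar\nu'+\rho)}\sum_w\sgn(w)
e^{-2\pi ig(\bar\lambda+\rho,w(\bar\lambda'+\rho))},$$
where bars denote weights of $\mathfrak{sl}(k)$. This factor obeys the Pieri
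rule and vanishes on the walls of the alcove. Now apply the Verlinde formula
\cite{H}.

Fix these intertwining operators and set $\Phi(z)=\cY(x,z)$. We say that the
step $\lambda\to\lambda+\epsilon_a$ adds the cell
$\square=(a,c)$, where $c=\lambda_a+1$. Comparing conformal weights, we see
that the part of $\Phi(z)$ which maps degree $d$ to degree $d'$ carries the
power $z^{\xi^0(\square)+d'-d}$, where
\begin{equation}\label{ground}
\xi^0(a,c)=g(c-a)+a-1-\nu_a .
\end{equation}
We write $\Phi[\zeta]$ for the coefficient of $z^\zeta$, and
$\theta=z\partial_z$.

\begin{lemma}\label{null}
There are operators $\Phi^{(j)}(z)$, $0\le j\le k$, with $\Phi^{(0)}=\Phi$
and $\Phi^{(k)}=0$, such that for $1\le j\le k$
\begin{gather}
[U_{j,m},\Phi(z)]=z^m\Phi^{(j-1)}(z),\label{comm}\\
\Phi^{(j)}=\sum_{m>0}z^mU_{j,-m}\Phi+\sum_{m\ge0}z^{-m}\Phi\,U_{j,m}
+\bigl(\alpha(j-1)-\kappa\theta\bigr)\Phi^{(j-1)}.\label{rec}
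\end{gather}
\end{lemma}

\begin{proof}
Define $U'_j$ in the same way as $U_j$, using only $b^2,\dots,b^k$. Then
$U'_0=1$, $U'_k=0$, and $U_j=U'_j+b^1U'_{j-1}+\alpha\partial U'_{j-1}$.
In the Fock space put $x_0=|\epsilon_1\rangle$ and $x_j=U'_j(0)x_0$. The
series $U'_j(z)x_0$ has no pole, and $L_{-1}x_0=g\,b^1_{-1}x_0$. Hence
\begin{align*}
U_j(z)x_0&=z^{-1}x_{j-1}+x_j+b^1_{-1}x_{j-1}
+(1+\alpha)(\partial U'_{j-1})(0)x_0+O(z)\\
&=z^{-1}x_{j-1}+x_j+\kappa L_{-1}x_{j-1}+O(z).
\end{align*}
So the $x_j$ lie in $\cW x_0$, and this identity holds in $X$.

Put $\Phi^{(j)}(z)=z^j\cY(x_j,z)$. The singular term gives (\ref{comm}). The
constant term gives
$$\cY(x_j,z)=\;:\!U_j(z)\Phi(z)\!:-\kappa\,\partial\cY(x_{j-1},z).$$
Multiply by $z^j$. The last term becomes
$-\kappa(\theta-j+1)\Phi^{(j-1)}$. Moving the modes $U_{j,m}$ with $-j<m<0$
to the left of $\Phi$ adds $-(j-1)\Phi^{(j-1)}$, by (\ref{comm}). This gives
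(\ref{rec}).
\end{proof}

Let $\mu,\lambda\in P_p$ with $\mu_a\le\lambda_a$ for all $a$. A {\it path}
from $\mu$ to $\lambda$ is a sequence of steps inside $P_p$. We record it by
the added cells $\square_1,\dots,\square_n$. For $u\in M_\lambda^*$ and
$w\in M_\mu$, the correlation function along the path is
$$F_{u,w}=\langle u,\Phi(z_n)\cdots\Phi(z_1)w\rangle .$$
It lies in the space $\cO$ of finite sums of series in
$z^\zeta\nc[[z_1/z_2,\dots,z_{n-1}/z_n]]$, $\zeta\in\nc^n$. Rational
functions are always expanded in the region $|z_1|\ll\dots\ll|z_n|$.

Let $G^{(j)}_{u,w}\in\cO^n$ be the vector whose $i$-th entry is obtained
from $F_{u,w}$ by replacing $\Phi(z_i)$ with $\Phi^{(j)}(z_i)$. Let
$\one=(1,\dots,1)^t$ and $Z=\operatorname{diag}(z_1,\dots,z_n)$, and define
the Lax matrix $\bD$ by
$$(\bD G)_i=\theta_iG_i-g\sum_{l\ne i}\frac{z_i}{z_i-z_l}\,G_l .$$

\begin{thm}\label{lax}
We have $G^{(0)}_{u,w}=F_{u,w}\one$ and $G^{(k)}_{u,w}=0$. For $1\le j\le k$,
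\begin{multline}\label{eq1}
G^{(j)}_{u,w}=\bigl(\alpha(j-1)-\kappa\bD\bigr)G^{(j-1)}_{u,w}\\
+\sum_{m>0}F_{uU_{j,-m},w}Z^m\one+\sum_{m\ge0}F_{u,U_{j,m}w}Z^{-m}\one ,
\end{multline}
where both sums are finite. For all $m\in\nz$,
\begin{equation}\label{eq2}
\one^tZ^mG^{(j-1)}_{u,w}=F_{uU_{j,m},w}-F_{u,U_{j,m}w}.
\end{equation}
\end{thm}

\begin{proof}
Equation (\ref{eq2}) follows from (\ref{comm}). For (\ref{eq1}), insert
(\ref{rec}) at the $i$-th place. Move the negative modes to the far left
and the other modes to the far right. Passing $\Phi(z_l)$ produces the
$l$-th entry of $G^{(j-1)}_{u,w}$. Its coefficient is
$-\sum_{m>0}(z_i/z_l)^m$ for $l>i$, and $\sum_{m\ge0}(z_l/z_i)^m$ for $l<i$.
Both series are the expansion of $z_i/(z_i-z_l)$.
\end{proof}

\begin{cor}\label{gen}
Let $\cS\subset\cO$ and $\cV\subset\cO^n$ be subspaces such that
$\cS\one\subset\cV$, $\one^t\cV\subset\cS$, and $\cV$ is stable under
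$Z^{\pm1}$ and $\bD$. If $F_{v_\lambda^*,v_\mu}\in\cS$, then
$F_{u,w}\in\cS$ for all $u,w$.
\end{cor}

\begin{proof}
Suppose the claim holds for $\deg u+\deg w\le d$. By (\ref{eq1}),
$G^{(j)}_{u,w}\in\cV$ in the same range. If the total degree is $d+1$, we
may assume that $u=u'U_{j,m}$ or $w=U_{j,-m}w'$ with $m>0$. Then
(\ref{eq2}) applies.
\end{proof}

We have $\Phi\ne0$ by \cite[Proposition 11.9]{DL}. Taking $n=1$ and $\cS=0$,
we see that $\Phi$ has a nonzero matrix element between highest weight
vectors. We normalize it so that
\begin{equation}\label{norm}
\Phi[\xi^0(\square)]\,v_\lambda=v_{\lambda+\epsilon_a}.
\end{equation}

From now on we write $F_u$ for the collection of the functions
$F_{u,v_\mu}$ along all paths from $\mu$ to $\lambda$. Let
$\cC_{\lambda/\mu}=\{F_u\mid u\in M_\lambda^*\}$, graded by the degree of
$u$. Differential operators act on such collections componentwise.

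\begin{cor}\label{stable}
The space $\cC_{\lambda/\mu}$ is stable under the operators
$\one^tZ^a\bD^b\one$, $a,b\ge0$.
\end{cor}

\begin{proof}
The coefficients in Theorem \ref{lax} do not depend on the path. Let $\cV$
be the span of the $Z^aG^{(j)}_{u,v_\mu}$ with $a\ge0$ and $0\le j<k$. Since
$v_\mu$ is a highest weight vector, (\ref{eq2}) gives
$\one^t\cV\subset\cC_{\lambda/\mu}$, and (\ref{eq1}) gives
$\bD G^{(j)}_{u,v_\mu}\in\cV$. The commutator
$$[\bD,Z]=(1-g)Z+gZ\one\one^t$$
preserves $\cV$. By induction on $a$, so does $\bD$.
\end{proof}

\section{Semi-infinite construction}

We first describe the index set. The {\it shape} $\lambda/\mu$ is the set
$\{(a,c)\in\nz^2\mid\mu_a<c\le\lambda_a\}$ modulo the shift
$(a,c)\mapsto(a+k,c-p+k)$. It is a finite set of cells on a cylinder.
Placing each cell before its right and lower neighbours defines a partial
order, and the paths are its linear extensions. The function $\xi^0$ of
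(\ref{ground}) is well defined on the cylinder. A {\it diagonal} consists of
the cells with a given value of $c-a$ modulo $p$.

\begin{defn}
A function $\xi$ on $\lambda/\mu$ is {\it admissible} if $\xi-\xi^0$ takes
nonnegative integer values and
$$\xi(a,c+1)-\xi(a,c)\ge g,\qquad \xi(a+1,c)-\xi(a,c)\ge1-g$$
whenever both cells belong to the shape. Its {\it degree} is the sum of the
values of $\xi-\xi^0$.
\end{defn}

The function $\xi^0$ is admissible. On the plane, put
$T(a,c)=\xi(a,c)-g(c-a)\in\nz$. The two inequalities say that $T$ increases
weakly along rows and strictly down columns.

\begin{lemma}\label{comb}
Let $\xi$ be admissible.
\begin{enumerate}
\item Two values of $\xi$ differ by an integer exactly when their cells lie
on one diagonal, and $\xi$ increases strictly along each diagonal. In
particular the values are distinct, and the set of values determines $\xi$.
\item If $\xi(B)=\xi(A)+g$, then $B$ is the right neighbour of $A$.
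\end{enumerate}
\end{lemma}

\begin{proof}
We have $gN\in\nz$ exactly when $p$ divides $N$. Also, the shape on the
plane contains the rectangle spanned by any two of its cells $(a,c)$,
$(a',c')$ with $a\le a'$, $c\le c'$. This gives (1).

In (2), we can lift the cells to $A=(a,c)$ and $B=(a',c')$ with
$c'-a'=c-a+1$. Then $T(A)=T(B)$. If $a'<a$, then $c'\le c$ and $T(B)<T(A)$.
If $a'>a$, then $c'>c$ and $T(B)>T(A)$. So $a'=a$.
\end{proof}

The next count is known; see \cite{GK}, \cite{FFJMM}. We recall the argument
in our notation.

\begin{lemma}\label{count}
Fix $\lambda$ and $d$. If all $\lambda_a-\mu_a$ are large, the number of
admissible functions of degree $d$ is $\dim M_\lambda[d]$.
\end{lemma}

\begin{proof}
Put $s_a=\mu_a-a$, $e_a=\lambda_a-a$ and $h_a=a-1-\nu_a$. Encode row $a$ by
a lattice walk from $(s_a,h_a)$ to $(e_a,+\infty)$ with steps right and up.
The cell $(a,c)$ gives a right step ending at $(c-a,T(a,c))$, with weight
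$t^{\xi(a,c)}$. Admissible functions correspond to families of disjoint
walks which are invariant under the translation by $(-p,p')$.

Now allow walk $a$ to end at $(e_{w(a)},+\infty)$, where $w$ is a bijection
of $\nz$ with $w(a+k)=w(a)+k$ and $\sum_{a=1}^k(w(a)-a)=0$. Exchanging tails
cancels the intersecting families, and disjoint families have $w=1$
\cite{GK}. So the generating function of the degree is
$$\sum_w\sgn(w)\prod_{a=1}^k
\frac{t^{\frac g2(e_{w(a)}^2-e_a^2)+h_a(e_{w(a)}-e_a)}}
{(t)_{e_{w(a)}-s_a}},$$
where $1/(t)_N=0$ for $N<0$. Up to multiples of $(1,\dots,1)$, we have
$e=\lambda+\rho$ and $h=-(\nu+\rho)$. As $s_a\to-\infty$, the sum therefore
tends to the character in Theorem \ref{known}.
\end{proof}

Next we recall the degenerate double affine Hecke algebra \cite{Ch},
\cite{O}. Let $s_{il}\in S_n$ be the transpositions, and put
\begin{gather*}
{\mathcal D}_i=\theta_i-g\sum_{l\ne i}\frac{z_i}{z_i-z_l}s_{il},\qquad
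y_i={\mathcal D}_i+g\sum_{l<i}s_{il},\\
\tau=z_1s_{12}s_{23}\cdots s_{n-1,n},\qquad e=\frac1{n!}\sum_{w\in S_n}w .
\end{gather*}
The $y_i$ commute, and
$$s_{i,i+1}y_{i+1}-y_is_{i,i+1}=g,\qquad
y_1\tau=\tau(y_n+1),\qquad y_{i+1}\tau=\tau y_i .$$
Let $\bH_0$ be the algebra generated by $S_n$ and the $y_i$. Symmetric
polynomials in $y$ are central in it. For every polynomial $f$, we have the
standard symmetrization formula
\begin{equation}\label{sym}
e\,f(y)\,e=\frac1{n!}\sum_{w\in S_n}(fc)(wy)\;e,\qquad
c(y)=\prod_{i<l}\frac{y_l-y_i+g}{y_l-y_i}.
\end{equation}

Let $\bH$ be generated by $\bH_0$ and $z_1,\dots,z_n$. It acts on the
induced space $\oplus_{w\in S_n}w\cO$, whose symmetric part we identify with
$\cO$. Thus $e\bH e$ acts on $\cO$ by differential operators.

Filter $e\bH e$ by the degree in $y$. The associated graded algebra is
$\nc[z,y]^{S_n}$, which by Weyl's theorem is generated by the sums
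$\sum_iz_i^ay_i^b$. Hence $e\bH e$ is generated by the elements
$\sum_iz_i^a{\mathcal D}_i^be$. For symmetric $F$, the transposition
$s_{il}$ sends ${\mathcal D}_i^bF$ to ${\mathcal D}_l^bF$. So these
generators act as $\one^tZ^a\bD^b\one$. By Corollary \ref{stable},
{\it $\cC_{\lambda/\mu}$ is a module over $e\bH e$.}

For symmetric $f$, let $D_f$ be the operator by which $f(y)$ acts on $\cO$.
These are the commuting Calogero--Sutherland operators. The quadratic one is
$$H=\sum_i\theta_i^2+2g(1-g)\sum_{i<l}\frac{z_iz_l}{(z_i-z_l)^2}.$$
An {\it eigenfunction with spectrum} $\zeta\in\nc^n/S_n$ is a solution of
$D_fF=f(\zeta)F$ for all symmetric $f$.

\begin{lemma}\label{asym}
The coefficients of $D_f$, written in terms of the $\theta_i$, are power
series in the $z_i/z_{i+1}$. Setting all these ratios to zero gives
$f(\theta)$. Setting only $z_{n-1}/z_n=0$ gives the operator
$D_{f(\cdot,\theta_n)}$ in $n-1$ variables.
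\end{lemma}

\begin{proof}
Let $R$ be the ring generated by the $z_i/(z_i-z_l)$. It consists of such
power series, and is stable under $S_n$ and the derivations $\theta_i$. Put
$\cB=R[\theta]\rtimes S_n$. We have
$$y_i=\theta_i+g\sum_{l<i}\frac{z_l}{z_l-z_i}s_{il}
+g\sum_{l>i}\frac{z_i}{z_l-z_i}s_{il}.$$
Let $J\subset R$ be the ideal of series without constant term. Then $J\cB$
is a right ideal which contains $y_i-\theta_i$ and is stable under left
multiplication by the $\theta_i$. Hence $f(y)-f(\theta)\in J\cB$.

For the last claim, take for $J$ the ideal of elements vanishing at
$z_n=\infty$. Now $J\cB$ is stable under left multiplication by $R$, the
$\theta_i$ and $S_{n-1}$. Modulo $J\cB$, $y_n$ equals $\theta_n$ and the
other $y_i$ equal their versions in $n-1$ variables.
\end{proof}

Call $\zeta\in\nc^n$ {\it good} if its entries are distinct and
$\zeta_i\ne\zeta_l+g$ for $i<l$. Then $c(\zeta)\ne0$.

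\begin{lemma}\label{raise}
Suppose that $\zeta$ and $\zeta'=(\zeta_n+1,\zeta_1,\dots,\zeta_{n-1})$ are
good. Then there is an element of $e\bH e$ which sends every nonzero
eigenfunction with spectrum $\zeta$ to a nonzero eigenfunction with spectrum
$\zeta'$.
\end{lemma}

\begin{proof}
Choose a polynomial $f$ which equals $1$ at $\zeta$ and $0$ at the other
points of $S_n\zeta$. We show that $e\tau f(y)e$ works. Let $F\neq0$ have
spectrum $\zeta$. The orbit $S_n\zeta$ is free, so $f(y)F$ has $y$-weight
$\zeta$. It is nonzero, since $ef(y)F=c(\zeta)F/n!$ by (\ref{sym}). As
$\tau$ is invertible, $m=\tau f(y)F$ is a nonzero vector of weight $\zeta'$.

It remains to show that $em\ne0$. Choose $f'$ for $\zeta'$ in the same way.
The induced module $\bH_0\otimes_{\nc[y]}\nc_{\zeta'}$ has one-dimensional
weight spaces. So $f'(y)e\otimes1=C(1\otimes1)$ for a constant $C$. Applying
$e$ and using (\ref{sym}) gives $C=c(\zeta')/n!\ne0$. This module maps to
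$\bH_0m$, and therefore $f'(y)em=Cm\ne0$.
\end{proof}

\begin{prop}\label{exist}
For every admissible $\xi$, there is an eigenfunction
$F_\xi\in\cC_{\lambda/\mu}$ of the same degree, whose spectrum is the set of
values of $\xi$. Its component along every path is nonzero.
\end{prop}

\begin{proof}
The part of degree $0$ is spanned by $F_{v^*_\lambda}$, so this element is
an eigenfunction. By (\ref{norm}), each of its components is
$\prod z_i^{\xi^0(\square_i)}$ times a power series with constant term $1$.
Lemma \ref{asym} then gives the spectrum. This settles $\xi=\xi^0$.

Let $\xi'\ne\xi^0$ be admissible. Along some path, take the first cell
$\square$ with $\xi'(\square)>\xi^0(\square)$. Lowering the value at
$\square$ by $1$ gives an admissible function $\xi$, and $F_\xi$ exists by
induction on the degree. Let $\zeta$ consist of the values at the other
cells in increasing order, followed by $\xi(\square)$.

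By Lemma \ref{comb}, a value $\xi(\square)+g$ could occur only at the right
neighbour of $\square$. This is impossible because $\xi'$ is admissible.
Likewise, a value $\xi'(\square)-g$ of $\xi'$ could occur only at the left
neighbour. This is impossible because $\xi$ is admissible. Since $g>0$, both
$\zeta$ and $\zeta'$ are good. Apply the element of Lemma \ref{raise} to
$F_\xi$.
\end{proof}

\begin{thm}\label{eigen}
The $F_\xi$, with $\xi$ admissible, form a basis of $\cC_{\lambda/\mu}$. For
each path, taking the component along that path is injective on
$\cC_{\lambda/\mu}$.
\end{thm}

\begin{proof}
The spectra are distinct by Lemma \ref{comb}. So the components of the
$F_\xi$ along any path are linearly independent, and it suffices to bound
$\dim\cC_{\lambda/\mu}[d]$ from above.

Put $\mu'=\mu-(N,\dots,N)$ with $N$ large. By Lemma \ref{count}, the
admissible functions $\xi$ of degree $d$ on $\lambda/\mu'$ are as many as
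$\dim M_\lambda^*[d]$. Hence $M_\lambda^*[d]$ has a basis $u_\xi$ such that
$F_{u_\xi}=F_\xi$ in $\cC_{\lambda/\mu'}$. We claim that the image of
$u_\xi$ in $\cC_{\lambda/\mu}$ is zero unless $\xi=\xi^0$ on $\mu/\mu'$.
The remaining $\xi$ restrict to distinct admissible functions of degree $d$
on $\lambda/\mu$, so the claim gives the required bound.

Consider a path from $\mu'$ to $\lambda$ which reaches $\mu$ after $n'=Nk$
steps. A monomial in the component of $F_\xi$ is determined by the degrees
$d_i\ge0$ of the intermediate states. Its exponent of $z_i$ is
$\xi^0(\square_i)+d_i-d_{i-1}$, with $d_0=0$. By (\ref{norm}), the terms with
$d_1=\dots=d_{n'}=0$ give the correlation function of $u_\xi$ with $v_\mu$.

Suppose this function is nonzero. Choose one of these terms for which
$(d_i)$ is minimal in the componentwise order. It is then minimal among all
the terms. By Lemma \ref{asym}, its exponents are a rearrangement of the
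values of $\xi$. So the values of $\xi^0$ on $\mu/\mu'$ are among the values
of $\xi$. On each diagonal, the cells of $\mu/\mu'$ come first, both
functions increase strictly, and $\xi\ge\xi^0$. This forces $\xi=\xi^0$ on
$\mu/\mu'$.
\end{proof}

Order monomials lexicographically, comparing first the exponents of $z_n$,
then those of $z_{n-1}$, and so on. The largest monomial of a correlation
function is its {\it leading monomial}.

\begin{lemma}\label{lead}
Along the path $\square_1,\dots,\square_n$, the leading monomial of $F_\xi$
is $\prod_iz_i^{\xi(\square_i)}$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=1$ is clear. Let $z_n^\zeta$ be the
highest power of $z_n$, and let $F'$ be its coefficient. Then $F'$ is a
correlation function along the first $n-1$ steps. By Lemma \ref{asym}, it is
an eigenfunction. By Theorem \ref{eigen}, it is a multiple of the component
of some $F_{\xi'}$. Comparing the eigenvalues of the power sums, we find
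that the values of $\xi'$, together with $\zeta$, are the values of $\xi$.

Let $\square_n=(a,c)$. It is the last cell on its diagonal, and
$\zeta\in\xi^0(\square_n)+\nz$. By Lemma \ref{comb}, $\xi'=\xi$ off this
diagonal. Suppose $\zeta\ne\xi(a,c)$. Then $\xi'$ takes the value $\xi(a,c)$
at the cell $(a-1,c-1)$. The cell $(a-1,c)$ lies in the shape, on another
diagonal. Hence
$$\xi(a,c)\ge\xi(a-1,c)+1-g=\xi'(a-1,c)+1-g\ge\xi'(a-1,c-1)+1,$$
which is a contradiction. So $\zeta=\xi(\square_n)$, and $\xi'$ is the
restriction of $\xi$.
\end{proof}

\begin{defn}
The {\it principal subspace} $\cP_{\lambda/\mu}\subset M_\lambda$ is the
span of the coefficients of $\Phi(z_n)\cdots\Phi(z_1)v_\mu$ along all paths
from $\mu$ to $\lambda$.
\end{defn}

\begin{thm}\label{mono}
Fix any path $\square_1,\dots,\square_n$ from $\mu$ to $\lambda$. The
vectors
$$\Phi[\xi(\square_n)]\cdots\Phi[\xi(\square_1)]\,v_\mu,\qquad
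\xi\ \text{admissible},$$
form a basis of $\cP_{\lambda/\mu}$.
\end{thm}

\begin{proof}
The graded dual of $\cP_{\lambda/\mu}$ is $\cC_{\lambda/\mu}$, which has the
basis $F_\xi$. The pairing of $F_\xi$ with the vector indexed by $\xi'$ is
the coefficient of $\prod z_i^{\xi'(\square_i)}$ in the component of
$F_\xi$. By Lemma \ref{lead}, in each degree this matrix is triangular with
nonzero diagonal.
\end{proof}

Now fix an infinite path $\dots,\square_{-1},\square_0$ ending at $\lambda$.
A semi-infinite product $\Phi[\xi(\square_0)]\Phi[\xi(\square_{-1})]\cdots$
with $\xi=\xi^0$ far away defines a vector of $M_\lambda$: cut it off far
enough and apply it to the highest weight vector. By (\ref{norm}), the
result does not depend on the cut. Theorem \ref{mono} and Lemma \ref{count}
give our main result.

\begin{cor}\label{semi}
The semi-infinite monomials
$\Phi[\xi(\square_0)]\Phi[\xi(\square_{-1})]\cdots$, where $\xi$ is
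admissible and equals $\xi^0$ on all but finitely many cells, form a basis
of $M_\lambda$.
\end{cor}

\section{Generalized parafermions}

In this section $p=k+1$ and $p'=k+r$, where $r\ge2$ and $r-1$ is prime to
$k+1$. Put
$$\beta=1-g=-\frac{r-1}{k+1},\qquad \Delta=\prod_{i<l}(z_l-z_i).$$
For each $n\in\nz$ there is exactly one $\lambda^{(n)}\in P_p$ whose entries
add up to $n$. So paths are unique, and the step to $\lambda^{(n)}$ adds the
cell $(n,1)$. The right neighbour of this cell is $(n+k,1)$. If we write
$\xi(i,1)=m_i+\beta(i-1)$, admissibility becomes
\begin{equation}\label{adm}
m_i\in\nz,\qquad m_i\le m_{i+1},\qquad m_{i+k}-m_i\ge r,\qquad
m_i\ge-\nu_i .
\end{equation}

Write $M_{\lambda^{(n)}}=L_n\otimes\cF$, where $L_n$ is a module of the
minimal model and $\cF$ is the Fock space of the oscillators
$h_m=U_{1,m}/\sqrt{k\kappa}$, $m\ne0$. Denote the highest weight vector by
$v_n$. Put
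$$V_\gamma(z)=\exp\Bigl(\sqrt\gamma\sum_{m>0}\frac{h_{-m}}mz^m\Bigr)
\exp\Bigl(-\sqrt\gamma\sum_{m>0}\frac{h_m}mz^{-m}\Bigr).$$
Up to a power of $z$, we have $\Phi(z)=\psi(z)\otimes V_{g/k}(z)$. The field
$\psi(z)\colon L_{n-1}\to L_n$ has conformal weight $r(k-1)/2k$, and $L_n$
depends only on $n$ modulo $k$. This field is the generalized parafermion.

\begin{defn}
The current $a(z)=\sum_ma_mz^m$ acts from $L_{n-1}\otimes\cF$ to
$L_n\otimes\cF$ as $z^{c_n}\psi(z)\otimes V_{r/k}(z)$. The number $c_n$ is
chosen so that $a(z)v_{n-1}=z^{-\nu_n}(v_n+O(z))$.
\end{defn}

For $r=2$ this is the current $e(z)$ of $\hat{\mathfrak{sl}}(2)$. In general
$r/k-g/k=-\beta$, and the matrix elements of
$:\!V_\gamma(z_n)\cdots V_\gamma(z_1)\!:$ span a space which does not depend
on $\gamma\neq0$. So, starting from $L_l\otimes\cF$,
\begin{equation}\label{gauge}
\operatorname{span}\,\langle u,a(z_n)\cdots a(z_1)w\rangle
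=(z_1\cdots z_n)^{-\beta l}\Delta^{-\beta}\operatorname{span}F_{u,w}.
\end{equation}
This holds when $u$ and $w$ both vary, and also when $w=v_l$ is fixed.

\begin{lemma}
The operators $a_m$ commute.
\end{lemma}

\begin{proof}
Take $n=2$ and put $N=\nu_{l+1}-\nu_{l+2}\ge0$. The function $F_{\xi^0}$ is
an eigenfunction of $H$. Its two leading exponents differ by $N+\beta$,
which is not an integer, so it is determined by its leading term. It is
therefore a multiple of the Gegenbauer solution
$$(z_1z_2)^{\beta l-\nu_{l+1}}\Delta^\beta\sum_{j=0}^N
\binom{-\beta}j\binom{-\beta}{N-j}z_1^jz_2^{N-j}.$$
Put $\chi=(z_1z_2)^{\beta l}\Delta^{-g}$. Let $\cS$ consist of the
antisymmetric Laurent polynomials multiplied by $\chi$. It contains the
function above. Let $\cV$ consist of the vectors
$\chi\cdot(A(z_1,z_2),-A(z_2,z_1))$, where $A$ is a Laurent polynomial. The
matrix $\bD$ preserves $\cV$, since it replaces $A$ by
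$$(\theta_1+\beta l)A-gz_1\frac{A(z_1,z_2)-A(z_2,z_1)}{z_1-z_2}.$$
By Corollary \ref{gen}, all $F_{u,w}$ lie in $\cS$. By (\ref{gauge}), all
matrix elements of $a(z_2)a(z_1)$ are symmetric.
\end{proof}

Adding a constant to $\nu$ only shifts the modes, so we assume $\nu_1=0$.
Let $J_m$ be the monic Jack polynomial of the partition
$(m_n,\dots,m_1)$, with coupling $\beta$ (that is, with Macdonald's
parameter equal to $1/\beta$). It is proved in \cite{FJMM1} that $J_m$ has no pole at our value
of $\beta$ if $m_{i+k}-m_i\ge r$ for all $i$. The span of these $J_m$ is, by
definition, $I_n^{(k,r)}$.

\begin{thm}\label{jack}
\begin{enumerate}
\item The correlation functions $\langle u,a(z_n)\cdots a(z_1)v_0\rangle$
form the space with basis $J_m$, where $m=(m_1,\dots,m_n)$ satisfies
(\ref{adm}). For $\nu=0$ this space is $I^{(k,r)}_n$.
\item The monomials $a_{m_n}\cdots a_{m_1}v_0$, with $n\ge0$ and $m$ as in
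(\ref{adm}), form a basis of the principal subspace $\nc[a_m]v_0$.
\item The semi-infinite monomials $a_{m_n}a_{m_{n-1}}\cdots$ which satisfy
(\ref{adm}) and have $m_i=-\nu_i$ for $i\ll0$ form a basis of
$L_n\otimes\cF$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{gauge}) and Theorem \ref{eigen}, the functions
$\Delta^{-\beta}F_\xi$ form a basis of the correlation functions. By Lemma
\ref{lead}, their leading monomials are the $z^m$. This gives (2), as in
Theorem \ref{mono}. The same argument with $v_l$ in place of $v_0$, together
with Lemma \ref{count}, gives (3).

For (1), note that $\Delta^{-\beta}F_\xi$ is a symmetric polynomial, because
the $a_m$ commute and $a_mv_0=0$ for $m<0$. The operator $D_f$ is determined
by its constant term $f(\theta)$ and by $[D_f,H]=0$ \cite{HS}. So it is
unchanged under $g\mapsto1-g$. Thus the $\Delta^{-\beta}D_f\Delta^\beta$ are
the operators which have the Jack polynomials of coupling $\beta$ as
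eigenfunctions.

Scale $\Delta^{-\beta}F_\xi$ to be monic, and suppose that it differs from
$J_m$. The difference is a symmetric eigenfunction with the same spectrum.
Its leading exponent $m'\ne m$ is weakly increasing. By Lemma \ref{asym},
the numbers $m'_i+\beta(i-1)$ are a rearrangement of the numbers
$m_i+\beta(i-1)$. Let $i$ be the largest index with $m'_i>m_i$. By Lemma
\ref{comb}, $m_i'+\beta(i-1)$ is the value of $\xi$ at a later cell on the
same diagonal. So $i+k+1\le n$, and
$$m'_{i+1}\ge m'_i\ge m_{i+k+1}-(r-1)>m_{i+1}.$$
This contradicts the choice of $i$.

Finally, for $\nu=0$ the conditions $m_i\ge-\nu_i$ follow from $m_1\ge0$ and
the other conditions in (\ref{adm}).
\end{proof}

\begin{cor}
For $\nu=0$, the principal subspace is the quotient of
$\nc[a_0,a_1,\dots]$ by an ideal generated in degree $k+1$.
\end{cor}

\begin{proof}
Take a monomial of degree $k+1$ which violates (\ref{adm}), and apply it to
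$v_0$. By the triangularity of the pairing with the $J_m$, the result is a
combination of lexicographically larger basis monomials. A monomial of any
degree which violates (\ref{adm}) is divisible by one of these. The
lexicographic order is compatible with multiplication, and there are
finitely many monomials with given $n$ and $\sum m_i$. So, modulo the
relations of degree $k+1$, the monomials satisfying (\ref{adm}) span. They
are independent by Theorem \ref{jack}.
\end{proof}

For $r=2$ these relations are the coefficients of $e(z)^{k+1}=0$, and we
recover the results of \cite{FS}.

Several ingredients above have earlier sources. The Calogero--Sutherland
equation for these correlation functions was found by Estienne and
Santachiara \cite{ES}. It was extended to descendant states in \cite{EPSS},
where the eigenfunctions are labelled by tuples of partitions. What we add
is the exact list of eigenfunctions which occur for the irreducible modules
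of a minimal model, and the bases which follow from it. The description of
the commuting operators by sums of entries of powers of a Lax matrix is from
\cite{UWH}. Producing eigenvectors by the rotation $\tau$ and indexing them
by tableaux on a cylinder are methods of \cite{Ch} and \cite{SV}. Suzuki
\cite{S} used them for the conformal blocks of affine Lie algebras.

Two related problems are not solved here. The first is to find monomial
bases without the free boson; for the Virasoro models with $1<p'/p<2$ this
is done in \cite{FJMMT}. The second is the quantum form of Theorem
\ref{mono}, for the vertex operators of the deformed $W$-algebra. The
Macdonald polynomials of \cite{FJMM2} and the modules of \cite{FFJMM} are
indexed by the same conditions as our monomials. We therefore expect that
the quantum parafermions of \cite{DF} extend to all minimal models.

\end{document}
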